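\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bo}{\boldsymbol 0}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\balpha}{\boldsymbol \alpha}

\begin{document}

\title[Exterior products of $S$-units]{A short proof of the Akhtari--Vaaler bound\\ for the exterior product of $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11J25, 11R27, 15A75}
\keywords{Weil height, exterior product, Schinzel's inequality}

\begin{abstract}
Akhtari and Vaaler bounded the $l^1$-norm of an exterior product of $S$-units by a product of heights, and did so by extending a determinant inequality of Schinzel. We give a short proof of both of their inequalities from first principles. The key step is to write an exterior product of differences of basis vectors with the smallest possible indices, after which its terms can be counted directly. The same count gives the best possible constant for every number field and every rank.
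\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, and let $S$ be a set of $r+1 \ge 2$ places of $k$ that includes every archimedean place. For a place $v$, let $d_v = [k_v : \Q_v]$, and let $\|\ \|_v$ be the absolute value at $v$ that restricts to a standard absolute value on $\Q$. To an element $\alpha$ of the group $O_S^{\times}$ of $S$-units we attach the vector
\begin{equation*}
\balpha = \bigl(d_v \log \|\alpha\|_v\bigr)_{v \in S} \in \R^{r+1}.
\end{equation*}
By the product formula, $\balpha$ lies in the hyperplane $\D_r$ of vectors whose coordinates sum to zero. The absolute logarithmic Weil height of $\alpha$ satisfies
\begin{equation*}
2 [k : \Q] h(\alpha) = \|\balpha\|_1.
\end{equation*}

If $\be_1, \dots, \be_N$ is the standard basis of $\R^N$, then the products
\begin{equation*}
\be_I = \be_{i_1} \wedge \cdots \wedge \be_{i_L}, \quad\text{where } I = \{i_1 < \cdots < i_L\} \subseteq \{1, \dots, N\},
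\end{equation*}
form a basis of the $L$-th exterior power of $\R^N$. We give this space the norm $\|\sum_I c_I \be_I\|_1 = \sum_I |c_I|$.

In \cite[Theorem 1.1]{AV2016} Akhtari and Vaaler used a determinant inequality of Schinzel \cite{schinzel} to bound the $S$-regulator in terms of the heights of $r$ independent $S$-units. They later treated any number of independent $S$-units. The following is their main result \cite[Theorem 1.1]{AV}.

\begin{theorem}[Akhtari and Vaaler]\label{main}
Suppose that $1 \le q \le r$, and that the $S$-units $\alpha_1, \dots, \alpha_q$ are multiplicatively independent. Then
\begin{equation}\label{bound}
\|\balpha_1 \wedge \cdots \wedge \balpha_q\|_1 \le 2^{-q} C(q, r) \prod_{j=1}^q \|\balpha_j\|_1
= C(q, r) \prod_{j=1}^q \bigl([k : \Q] h(\alpha_j)\bigr),
\end{equation}
where
\begin{equation*}
C(q, r) = \min\bigg\{2^q, \biggl(\frac{r+1}{r+1-q}\biggr)^{r+1-q}\bigg\}.
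\end{equation*}
\end{theorem}

When $S$ consists of the archimedean places, the norm on the left of (\ref{bound}) is the subject of a conjectured lower bound of Rodriguez Villegas; see \cite{CFRS} and \cite[section 2]{AV}. Akhtari and Vaaler also prove an inequality in the opposite direction for suitably chosen units \cite[Theorem 1.2]{AV}. That result is independent of Theorem \ref{main}, and we do not consider it here.

Our purpose is to give a short proof of Theorem \ref{main}, and of the inequality for real vectors \cite[Theorem 3.1]{AV} from which it follows. The original argument fills sections 3 and 4 of \cite{AV}. It determines the extreme points of a certain unit ball, uses Schinzel's inequality to show that the minors they form are $0$ or $\pm 1$, and passes to a Gram determinant by the Cauchy--Binet formula. One range of $q$ is then handled by Hadamard's inequality. The other needs a decomposition of the index set, a rank computation, a Laplace expansion and an induction.

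We keep the first and last ideas of that proof: a reduction by convexity to differences of basis vectors, and an appeal to the inequality of the arithmetic and geometric means. Everything in between is replaced by Lemma \ref{count}, which treats all cases at once and uses only the rules for multiplying in the exterior algebra. No determinant inequality is assumed, and Schinzel's inequality comes out as a special case.

The proof also shows exactly how far the constant can be lowered.

\begin{theorem}\label{sharp}
Suppose that $1 \le q \le r$, and define integers $t$ and $s$ by
\begin{equation*}
r + 1 = t(r+1-q) + s, \quad 0 \le s < r+1-q.
\end{equation*}
For every $k$ and $S$ with $|S| = r+1$, the least number that can replace $C(q, r)$ in Theorem {\rm \ref{main}} is
\begin{equation}\label{best}
(t+1)^s\, t^{r+1-q-s}.
\end{equation}
\end{theorem}

For example, if $q = 3$ and $r = 4$, then $C(q, r) = 25/4$ while (\ref{best}) equals $6$. The two constants agree when $2q \le r+1$, and when $r+1-q$ divides $r+1$. In these cases it was already noted in \cite[section 3]{AV} that the inequality for real vectors is sharp.

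\section{Schinzel's norm and exterior products}

Write $x^+ = \max\{x, 0\}$ and $x^- = \max\{-x, 0\}$. The Schinzel norm of a vector $\bx = (x_n)$ in $\R^N$ is
\begin{equation*}
\delta(\bx) = \max\bigg\{\sum_{n=1}^N x_n^+,\ \sum_{n=1}^N x_n^-\bigg\}.
\end{equation*}
For $1 \le L \le N$, let $M(L, N)$ be the largest value of the product
\begin{equation}\label{defM}
(1 + \kappa_1) \cdots (1 + \kappa_{N-L}),
\end{equation}
where the $\kappa_i$ are nonnegative integers with sum at most $L$. The empty product gives $M(N, N) = 1$. If $L < N$, then (\ref{defM}) is at most $2^L$, because $1 + \kappa \le 2^{\kappa}$ for integers $\kappa \ge 0$. Also, its $N - L$ factors have arithmetic mean at most $N/(N-L)$, and so their geometric mean obeys the same bound. Hence
\begin{equation}\label{Mbound}
M(L, N) \le \min\bigg\{2^L, \biggl(\frac{N}{N-L}\biggr)^{N-L}\bigg\} \quad\text{if $L < N$}.
\end{equation}
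The next result therefore contains every case of \cite[Theorem 3.1]{AV}. For $L = N$ it is Schinzel's inequality.

\begin{theorem}\label{real}
If $1 \le L \le N$, then all vectors $\bx_1, \dots, \bx_L$ in $\R^N$ satisfy
\begin{equation*}
\|\bx_1 \wedge \cdots \wedge \bx_L\|_1 \le M(L, N)\, \delta(\bx_1) \cdots \delta(\bx_L).
\end{equation*}
\end{theorem}

Put $\be_0 = \bo$. By a \emph{difference} we mean a vector $\be_a - \be_b$ with $a$ and $b$ in $\{0, 1, \dots, N\}$. The first lemma is an identity from the proof of \cite[Lemma 3.1]{AV}, shortened by the use of the index $0$.

\begin{lemma}\label{convex}
Every $\bx$ in $\R^N$ with $\delta(\bx) \le 1$ is a convex combination of differences.
\end{lemma}

\begin{proof}
Set $u_n = x_n^+$ and $w_n = x_n^-$ for $1 \le n \le N$. As $\delta(\bx) \le 1$, we can choose $u_0 \ge 0$ and $w_0 \ge 0$ so that $u_0 + \cdots + u_N = w_0 + \cdots + w_N = 1$. Then
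\begin{equation*}
\bx = \sum_{a=0}^N u_a \be_a - \sum_{b=0}^N w_b \be_b = \sum_{a=0}^N \sum_{b=0}^N u_a w_b (\be_a - \be_b),
\end{equation*}
and the weights $u_a w_b$ are nonnegative with sum $1$.
\end{proof}

\begin{lemma}\label{count}
If $\omega$ is an exterior product of $L$ differences, then $\|\omega\|_1 \le M(L, N)$.
\end{lemma}

\begin{proof}
We may suppose that $\omega \ne 0$. Among all representations
\begin{equation}\label{rep}
\pm \omega = (\be_{a_1} - \be_{b_1}) \wedge \cdots \wedge (\be_{a_L} - \be_{b_L}),
\end{equation}
choose one in which the sum of the $2L$ indices is least. No factor is zero, and interchanging $a_{\ell}$ with $b_{\ell}$ only changes the sign, so we may take $a_{\ell} > b_{\ell} \ge 0$ for each $\ell$.

The index $a_{\ell}$ occurs in no factor except the $\ell$-th. For suppose that another factor is $\pm(\be_{a_{\ell}} - \be_c)$. Adding $\mp(\be_{a_{\ell}} - \be_{b_{\ell}})$ to it does not alter the product, but turns that factor into $\pm(\be_{b_{\ell}} - \be_c)$. This lowers the sum of the indices, contrary to our choice.

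It follows that the set
\begin{equation*}
B = \{1, \dots, N\} \setminus \{a_1, \dots, a_L\}
\end{equation*}
has exactly $N - L$ elements, and that each $b_{\ell}$ lies in $B \cup \{0\}$. For $b$ in $B$, let $\kappa_b$ be the number of $\ell$ with $b_{\ell} = b$. These numbers have sum at most $L$.

Now multiply out (\ref{rep}), taking either $\be_{a_{\ell}}$ or $-\be_{b_{\ell}}$ from the $\ell$-th factor. A term is nonzero exactly when it does not use $\be_0$ and uses each $\be_b$, with $b$ in $B$, at most once. So a nonzero term is specified by saying, for each $b$ in $B$, which of the $\kappa_b$ available factors supplies $\be_b$, or that none does. Every nonzero term has the form $\pm \be_I$. Distinct terms give distinct sets $I$, since $a_{\ell}$ belongs to $I$ exactly when $\be_{a_{\ell}}$ was taken from the $\ell$-th factor. Therefore
\begin{equation}\label{exact}
\|\omega\|_1 = \prod_{b \in B} (1 + \kappa_b) \le M(L, N). \qedhere
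\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{real}}]
By homogeneity we may assume that $\delta(\bx_{\ell}) = 1$ for each $\ell$. By Lemma \ref{convex} and multilinearity, $\bx_1 \wedge \cdots \wedge \bx_L$ is then a convex combination of exterior products of $L$ differences. Now apply the triangle inequality and Lemma \ref{count}.
\end{proof}

The product formula in (\ref{exact}) has a familiar meaning in graph theory. If differences are viewed as edges on the vertex set $\{0, 1, \dots, N\}$, it counts the ways to choose a root in each tree of a forest, with $0$ required to be a root. This count underlies the all minors matrix-tree theorem \cite{chaiken}; see \cite{abdesselam} and \cite{CSS} for treatments by exterior algebra. The same product arises in \cite[section 4]{AV} as a bound for a Gram determinant. Choosing a minimal representation, which amounts to passing to reduced echelon form, is what allows us to obtain it without any theory of graphs or of minors.

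\section{Proof of Theorem \ref{main}}

The coordinates of $\balpha_j$ sum to zero, so its positive and negative parts have equal sums, and $\delta(\balpha_j) = \tfrac12 \|\balpha_j\|_1$. Theorem \ref{real}, with $L = q$ and $N = r+1$, now gives
\begin{equation}\label{strong}
\|\balpha_1 \wedge \cdots \wedge \balpha_q\|_1 \le 2^{-q} M(q, r+1) \prod_{j=1}^q \|\balpha_j\|_1.
\end{equation}
By (\ref{Mbound}) we have $M(q, r+1) \le C(q, r)$, and (\ref{bound}) follows. \qed

\section{Proof of Theorem \ref{sharp}}

Again let $L = q$ and $N = r+1$, so that $L < N$. Choose $\kappa_1, \dots, \kappa_{N-L}$ to maximize (\ref{defM}). Their sum is $L$, since otherwise one of them could be increased. No two factors of (\ref{defM}) differ by more than $1$, because $(m-1)(n+1) > mn$ when $m \ge n+2$. As the factors have sum $N$, exactly $s$ of them equal $t+1$ and the others equal $t$. Thus $M(L, N)$ is the number (\ref{best}), and by (\ref{strong}) it can replace $C(q, r)$.

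To see that no smaller number can, choose $b_1, \dots, b_L$ in $\{1, \dots, N-L\}$ so that each $b$ occurs $\kappa_b$ times, and put
\begin{equation*}
\bx_{\ell} = \be_{N-L+\ell} - \be_{b_{\ell}} \quad\text{for $\ell = 1, \dots, L$}.
\end{equation*}
These vectors lie in $\D_r$ and satisfy $\|\bx_{\ell}\|_1 = 2$. Multiplying out as in the proof of (\ref{exact}) gives $\|\bx_1 \wedge \cdots \wedge \bx_L\|_1 = M(L, N)$.

By the $S$-unit theorem \cite[Theorem 3.12]{narkiewicz}, the vectors $\balpha$ with $\alpha$ in $O_S^{\times}$ form a lattice of full rank in $\D_r$. So for each $T > 0$ there are $S$-units $\alpha_1, \dots, \alpha_L$ such that $\|\balpha_{\ell} - T \bx_{\ell}\|_1$ is bounded independently of $T$. Then $T^{-1} \balpha_{\ell} \to \bx_{\ell}$ as $T \to \infty$, and consequently
\begin{equation*}
\frac{\|\balpha_1 \wedge \cdots \wedge \balpha_L\|_1}{2^{-L} \|\balpha_1\|_1 \cdots \|\balpha_L\|_1} \longrightarrow M(L, N).
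\end{equation*}
For large $T$ the numerator is nonzero, so these $S$-units are multiplicatively independent. Hence the constant (\ref{best}) cannot be lowered. \qed

\end{document}
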